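\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\def\e{\varepsilon}
\def\o{\omega}

\title{Unzipping Convex Polyhedra with Blunt Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

A \emph{zipper net} of a convex polyhedron is a non-overlapping unfolding obtained by cutting along a single path, which may cross faces. We prove that there is an absolute constant $\e>0$ such that every convex polyhedron whose vertices all have curvature at most $\e$ has a zipper net. Nothing is assumed about its shape or about the distribution of its vertices. It follows that every convex polyhedron acquires a zipper net after a bounded number of arbitrarily small tailorings. At the other extreme, every convex polyhedron with two vertices of curvature at least $\pi$ has a zipper net.

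\paragraph{MSC Classifications.} 52B10, 52A15, 53C45, 53C22.

\paragraph{Keywords and phrases.} Convex polyhedron, net, zipper unfolding, quasigeodesic, cut locus, tailoring.

\section*{Preface}

Can every convex polyhedron be slit along one path and laid flat without overlap? The question is due to Demaine, Demaine, Lubiw, Shallit and Shallit~\cite{DDL}. O'Rourke's survey~\cite{O19} lists two open unfolding questions for general convex polyhedra: this one, and D\"urer's problem on edge unfoldings. Barish has recently answered the latter in the negative (see~\cite{DO26}).

Zipper nets have been found for special families, such as the Platonic and Archimedean solids~\cite{DDL}. Polyhedra with many nearly flat vertices have seemed the hardest. O'Rourke~\cite{O15} conjectured that some have no zipper net, and proposed two candidates: the hull of many random points on a sphere, and a perturbed geodesic dome. He later exhibited nearly flat convex caps that cannot be unzipped~\cite{O18a}.

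We show that every closed convex polyhedron with nearly flat vertices can be unzipped. As in the monograph of O'Rourke and V\^\i lcu~\cite{OV21}, we split the surface along a simple closed quasigeodesic, cut along a spiral, and develop on a cone. Their cuts form trees. To obtain a path, we wind it very many times around the surface, so that the tiny angles opened at its two ends act through long levers.

We do not settle the question for all convex polyhedra. Section~\ref{sec:open} says what remains.

\section{Introduction}

Let $P$ be the surface of a convex polyhedron, with its intrinsic distance $d$. The \emph{curvature} $\o(v)$ of a vertex is $2\pi$ minus the total angle at $v$. A \emph{zipper} is a simple polygonal path on $P$ through all the vertices. Cutting along it leaves a flat disk. If this disk, boundary included, develops injectively in the plane, its image is a \emph{zipper net}.

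\subsection{Summary of Results}

\begin{thm}\label{main}
There is an absolute constant $\e>0$ such that every convex polyhedron with $\o(v)\le\e$ at all vertices has a zipper net.
\end{thm}

\begin{thm}\label{sharp}
Every convex polyhedron with two vertices of curvature at least $\pi$ has a zipper net.
\end{thm}

In a \emph{digon-tailoring}~\cite{OV21}, one removes a geodesic digon around a vertex and glues its two sides together.

\begin{co}
Every convex polyhedron can be turned into one with a zipper net by at most $4\pi/\e$ digon-tailorings, with arbitrarily small digons.
\end{co}

\begin{proof}
Take a small digon whose endpoints lie on opposite rays from $v$. Tailoring it replaces $v$ by two vertices, which share $\o(v)$ in any ratio we choose. At most $\o(v)/\e$ such steps split $v$ into vertices of curvature at most $\e$, and $\sum\o(v)=4\pi$.
\end{proof}

\begin{co}
Suppose no boundary point of a convex body has a normal cone of solid angle $\e$ or more. Then all convex polyhedra sufficiently close to the body, in the Hausdorff metric, have zipper nets.
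\end{co}

\begin{proof}
The solid angle of the normal cone is upper semicontinuous in the body and the point.
\end{proof}

The body may be smooth, or may have creases and flat faces, like a cylinder or a half-ball. The case of the ball rules out both candidates of~\cite{O15} when they are fine enough.

Here is the idea behind Theorem~\ref{main}. A path can reach a vertex by a detour, out and back along one segment. The sliver enclosed by the detour is attached to the opposite bank of the cut, so the two banks must develop far enough apart to make room for it. If the path starts at a vertex of curvature $\o$ and its development reaches distance $R$, the banks are about $R\o$ apart. A path that winds along a closed curve of total turn $\alpha$ reaches a distance of order $1/\alpha$. We therefore look for a long closed curve through two vertices whose curvatures are at least its total turn. The steps are:
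\begin{align*}
\text{long quasigeodesic}\;\to\;\text{belt}\;\to\;\text{triple spiral}\;\to\;&\text{net}.\\
&\;\uparrow\\
&\text{combs and halves}
\end{align*}

All constants hidden in $O(\cdot)$ are absolute, and $\e$ is assumed small enough. We do not compute its value.

\section{Preliminaries}

We use two classical comparisons. By \emph{Toponogov's Theorem}~\cite{BBI}, a triangle of shortest paths on a convex surface has angles at least those of the planar triangle with the same sides. By \emph{Cauchy's Arm Lemma}~\cite[Ch.~2]{OV21}, increasing the angles of a planar convex chain, to at most $\pi$, does not decrease the distance between its ends.

\subsection{Tight Paths}

We will describe \emph{tight} paths, which may run several times along the same edge, with their strands in a specified order. Each is a limit of zippers with a fixed number of edges. The surface between neighboring strands shrinks to a curve in the limit. In particular, the sliver inside a \emph{detour} to a vertex becomes a segment, which we call a \emph{hair}.

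\begin{lm}[Thickening]\label{thick}
Let $\gamma_j$ be zippers with a fixed number of edges. Let $N$ be a connected union of finitely many planar polygons and segments, with connected complement. Suppose the developed boundary of $P\setminus\gamma_j$ converges, corner by corner, to the counterclockwise boundary walk of $N$, and no edge shrinks to a point. Then $\gamma_j$ gives a zipper net for large $j$.
\end{lm}

\begin{proof}
Enclose $N$ in a large triangle. The region between them, cut along $N$, is an annulus. Triangulate it, using on its inner boundary only the corners of the walk. Move these corners to their positions for $\gamma_j$. For large $j$, all triangles remain positively oriented.

Glue in the cut surface. We obtain a piecewise linear map from a disk to the plane, which preserves orientation on every triangle and is a homeomorphism on the boundary. Such a map is open in the interior. Its degree is one, so a generic point has at most one preimage. Hence it is injective in the interior, and in particular on the cut surface.
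\end{proof}

\subsection{Caps}

A \emph{cap} $K$ is a disk glued from planar polygons, with angle at most $2\pi$ at interior points and at most $\pi$ at boundary points. Its double is a convex surface, so Toponogov's Theorem holds in $K$. We use the following terms.
\begin{itemize}
\item The \emph{depth} $\delta$ is the distance to $\partial K$. Its maximum is $\rho$.
\item A \emph{perpendicular} is a shortest path from a point to $\partial K$. It meets $\partial K$ at its \emph{foot}.
\item $f(x)$ is the length of the longest perpendicular with foot $x$. The other end of that perpendicular is the \emph{cut point} of $x$.
\item For each interior vertex we choose one perpendicular, its \emph{leg}.
\end{itemize}

Cut along the leg of each vertex $v$ and insert a \emph{kite}. This consists of two right triangles with a common hypotenuse, each with angle $\o(v)/2$ at $v$ and adjacent side $\delta(v)$. If $\o(v)\ge\pi$, insert several narrower kites. Call the result $\Pi$. This device is essentially that of Itoh, O'Rourke and V\^\i lcu~\cite{IOV10}.

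\begin{lm}[Opening a Cap]\label{opencap}
$\Pi$ is a convex polygon, and $\delta$ is the distance to $\partial\Pi$. The function $f$ is continuous and piecewise linear, and $K$ has area $\int f$.

All but finitely many $x\in\partial K$ share their cut point with exactly one other point $x'\in\partial K$, the \emph{partner} of $x$. The map $x\mapsto x'$ preserves length, and different pairs do not interlace. Moreover $f'(x)=-\cot(\Delta/2)$, where $\Delta$ is the total turn of $\partial\Pi$ from $x$ forward to $x'$.
\end{lm}

\begin{proof}
Perpendiculars do not cross or pass through vertices, so the legs are disjoint. The kites flatten all interior vertices and leave angle $\pi$ at each foot. Thus $\Pi$ is a flat disk with convex boundary, that is, a convex polygon.

Extend $\delta$ to each right triangle as the distance to its outer side. The extension is $1$-Lipschitz, vanishes on $\partial\Pi$, and is realized by a segment from every point. So it is the distance to $\partial\Pi$. Perpendiculars from the outer sides of a kite end on its diagonal. The remaining statements describe the medial axis of a convex polygon, each edge of which lies on the bisector of two sides.
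\end{proof}

\subsection{Example: Two Sharp Vertices}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\o(u),\o(v)\ge\pi$, and let $\sigma$ be a shortest path from $u$ to $v$. Cutting along $\sigma$ gives a cap, since the angles at $u$ and $v$ are at most $\pi$. Walk along $\sigma$ and make a detour along every leg, on either side. If a leg has its foot at $u$ or $v$, begin or end the walk with that leg instead. Slightly separating the corners at each foot gives a zipper.

In the limit, the surface develops to $\Pi$ without its kites, together with one hair for each detour. A hair is attached to the bank of $\sigma$ opposite to its leg, so it develops along an outward normal of $\Pi$. Outward normals at distinct boundary points of a convex polygon are disjoint. Lemma~\ref{thick} applies.
\end{proof}

Without its hairs, this is the star unfolding from a geodesic, studied by Kiazyk and Lubiw~\cite{KL}.

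\section{Combs and Halves}

In general the hairs will stand on a curve that is only nearly straight. Traverse a stretch of $\partial K$, possibly several turns long, with $K$ on the left. A \emph{slack development} of this stretch is a planar chain $\Gamma$ with the same edge lengths such that
\begin{itemize}
\item at each corner, the signed left turn of $\Gamma$ is at most that of $\partial K$; and
\item any two edge directions of $\Gamma$ differ by at most $1/100$.
\end{itemize}
Corners where $\partial K$ is straight are allowed, and a foot at such a corner is assigned to one of its two edges. We develop each perpendicular along the left normal of $\Gamma$. Compare the source unfoldings in~\cite{IOV12}.

\begin{lm}[Comb]\label{comb}
In a slack development the following hold.
\begin{itemize}
\item[(a)] Points on two perpendiculars have the same image only if they are the same point of $K$.
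\item[(b)] Let $z$ have depth $\rho$, and let $\bar z$ be its image along one of its perpendiculars, $\sigma$. Apart from $\bar z$, all perpendiculars with earlier feet develop inside the open sector at $\bar z$ that extends $120^\circ$ clockwise from $\sigma$.
\end{itemize}
\end{lm}

\begin{proof}
Parametrize the boundary by arc length as $c(t)$. Let $o$ have depth $r>0$ on a perpendicular with foot $c(0)$, and let $\bar o$ be its image. We claim that
\begin{equation}\label{disk}
|\bar o-\Gamma(t)|\ge r,\quad\text{with equality only if } d(o,c(t))=r,
\end{equation}
where $d$ is measured in $K$. By symmetry we may take $t>0$.

Suppose first that $\Gamma$ turns only left, and prolong it by a ray. For $t>3r$ the inequality is strict, because $\Gamma$ is nearly straight. For $t\le3r$, divide $c[0,t]$ into very short edges, join $o$ to their ends by shortest paths, and lay the planar comparison triangles side by side. Their angles at $o$ sum to less than $\pi$, because their bases have total length at most $3r$ and stay at distance at least $0.99r$ from $o$. By Toponogov's Theorem, the resulting chain $o,c(0),\dots,c(t)$ has angles no larger than those in $K$. So it is convex, and its angles are at most those of the chain $\bar o,\Gamma(0),\dots,\Gamma(t)$. Cauchy's Arm Lemma gives
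\[
|\bar o-\Gamma(t)|\ge d(o,c(t))\ge r.
\]
Consequently the disk of radius $r$ about $\bar o$ lies to the left of every edge line of $\Gamma$.

In general, let $\phi(t)$ be the direction of $\Gamma$, with $\phi(0)=0$. Let $\Gamma^*$ be the chain with the same start and with direction $\phi^*(t)=\max_{[0,t]}\phi$. It is a slack development that turns only left. The component of $\Gamma(t)-\Gamma^*(t)$ along the left normal of $\Gamma^*$ at $t$ is
\[
\int_0^t\bigl[\sin(\phi(u)-\phi^*(t))-\sin(\phi^*(u)-\phi^*(t))\bigr]\,du\le0,
\]
with equality only if the chains agree up to $t$. This proves~\eqref{disk}.

(a) Suppose points $o,o'$ of depths $r,r'$ have the same image. Applying~\eqref{disk} both ways gives $r=r'$. By the equality case, $o$ has a perpendicular to the foot of $o'$. Hence $o=o'$.

(b) Draw $\sigma$ vertically, with $\bar z$ on top, and consider a perpendicular with an earlier foot $F$. It stays above the graph $\Gamma$, and by (a) it can meet $\sigma$ only at $\bar z$. So it does not cross the downward ray from $\bar z$. Its length is at most $\rho\le|F-\bar z|$, so it subtends less than $90^\circ$ at $\bar z$. This suffices if $F$ is seen from $\bar z$ within $30^\circ$ of $\sigma$. Otherwise $F$ is at horizontal distance $X>\rho/2$ from $\sigma$. The perpendicular then stays more than $X/2$ to the left of $\bar z$, and rises at most $X/50$ above it.
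\end{proof}

\begin{lm}[Halves]\label{halves}
Let the interior vertices of $K$ have curvature at most $\e$, and let $z$ have depth $\rho$. There are two perpendiculars from $z$, the \emph{stems}, that divide $K$ into two \emph{halves}, each with angle at most $240^\circ$ at $z$.

A half, cut along its legs, develops injectively. Let it have angle $\beta$ at $z$ and contain length $\ell$ of $\partial K$. Place the foot of its first stem at the origin and $z$ at $(0,\rho)$. Then the half lies in the sector at $z$ that extends $\beta$ counterclockwise from this stem, and its points satisfy
\[
x\le\rho+\ell+O(\e\rho),\qquad 0\le y\le2\rho+\ell/2+O(\e\rho).
\]
\end{lm}

\begin{proof}
Since $\delta$ is maximal at $z$, consecutive perpendiculars from $z$ make angles at most $180^\circ$. Fix one of them. If another lies at an angle in $[120^\circ,240^\circ]$ from it, take these two. Otherwise take the two that bound the gap containing this interval. If $z$ is a vertex, use a stem as its leg.

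Each half is now a subset of the convex polygon $\Pi$. This gives injectivity, the sector, and $y\ge0$.

Follow $\partial\Pi$ from the origin, so that its direction $\theta$ increases from $0$ to $\beta$. The two outer sides of the kite at $v$ contribute the displacement $\delta(v)\int(\cos\theta,\sin\theta)\,d\theta$, where $\delta(v)\le\rho$. Stopping inside a kite costs an error $O(\e\rho)$. Integrating up to $\theta=\pi/2$ gives the bound on $x$.

If $\beta\le\pi$, the arc is highest at the second foot, where $y=\rho(1-\cos\beta)\le2\rho$. Otherwise it is highest at $\theta=\pi$. Let this point divide $\ell$ into $\ell_1+\ell_2$. Up to the error, its height is at most $2\rho+\ell_1$, computed from the first foot. Computed from the second, it is at most $\rho(1-\cos\beta)+\rho(1+\cos\beta)+\ell_2$. Take the smaller bound.
\end{proof}

When $\partial K$ has length $1+O(\e)$ and $\rho\le1/2$, the perimeter of $\Pi$ is at most $1+\pi+O(\e)$. A developed half then has diameter less than $3$.

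\section{A Long Quasigeodesic}

From now on, all vertices of $P$ have curvature at most $\e$. A \emph{quasigeodesic} has angle at most $\pi$ on both sides at every point. Pogorelov~\cite{Pog} proved that closed ones exist. We need a simple one that is long.

We use Grayson's Theorem~\cite{Gra}: under curve shortening on a closed smooth surface, a smooth simple closed curve remains simple, and either shrinks to a point in finite time or exists forever with curvature tending to zero. The flow decreases length, depends continuously on the initial curve, and keeps disjoint curves disjoint. Our use of the Borsuk--Ulam Theorem follows the lower bounds for widths due to Gromov and Guth (see~\cite{Guth}).

\begin{lm}[Long Quasigeodesic]\label{long}
$P$ has a simple closed quasigeodesic $Q$, through at least one vertex, whose length is at least $d(x,y)+d(y,z)+d(z,x)$ for all $x,y,z\in P$.
\end{lm}

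\begin{proof}
Round off each vertex by a rotationally symmetric disk of nonnegative curvature, of fixed shape and of size $1/j$. The resulting smooth surfaces $\Sigma_j$ can be identified with the unit sphere by uniformly bi-Lipschitz diffeomorphisms. Fix $j$, and three points of $\Sigma_j$ with the largest sum of distances, $\Lambda_j$.

For $s=(e,h)\in S^3\subset\mathbb R^3\times\mathbb R$, put $U_s=\{x:x\cdot e>h\}$. Flow its boundary for time $t$ to obtain a region $U_s(t)$. Once the boundary is a point or empty, the region is taken to be empty or everything, as appropriate. A curve inside a small ball stays there and soon vanishes. Therefore $U_s(t)$ depends continuously on $s$, in measure. Also, $U_{-s}(t)$ is its complement, up to a null set.

By the Borsuk--Ulam Theorem, for each $t$ there is an $s_t$ such that $U_{s_t}(t)$ bisects the balls of radius $1/t$ about our three points. Its boundary has length at least $\Lambda_j-6/t$ at time $t$, and hence at all earlier times. Let $s$ be a limit point of $s_t$ as $t\to\infty$. The boundary of $U_s$ never vanishes, and always has length at least $\Lambda_j$. It subconverges to a closed geodesic $\gamma_j$, which is simple, being a smooth limit of simple curves on a sphere. The length of $\gamma_j$ is at least $\Lambda_j$, and is bounded independently of $j$.

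Each $\gamma_j$ visits the rounded disks a bounded number of times, for length $O(1/j)$ each time. So a subsequence converges, with its lengths, to a closed polygon $Q$ on $P$ that is straight away from the vertices. Consider a passage of $Q$ through a point $v$. By Gauss--Bonnet, its angle on either side is $\pi-\kappa$, where $\kappa\in[0,\o(v)]$ is the limit of the curvature near $v$ on that side. Thus $Q$ is a locally injective quasigeodesic.

Suppose $Q$ passes twice through $v$. The approximating arcs are disjoint, so the outer angles of the two passages are $\pi-\kappa_1$ and $\pi-\kappa_2$ with $\kappa_1+\kappa_2\le\o(v)$. These use up the whole angle at $v$, and the passages coincide near $v$. Hence $Q$ covers a simple closed curve. It covers it once, because a simple closed curve in an annulus winds at most once.

If $Q$ contains no vertex, slide it parallel to itself until it first meets one. The same argument shows that it stays simple.
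\end{proof}

Scale $P$ so that $Q$ has length $1$. It divides $P$ into two caps.

\begin{lm}[Small Cap]\label{small}
Both caps have $\rho\le1/2$. One of them has $\rho\le0.27$ and area at most $0.23$.
\end{lm}

\begin{proof}
Let $D=d(x,y)$ be the diameter of $P$. By Lemma~\ref{long}, $D\le1/2$. The two values of $\rho$ sum to at most $D$, and each cap has area $\int f\le\rho$. So $P$ has area at most $D$.

By Lemma~\ref{long} again, every point is within $(1-D)/2$ of $x$ or $y$. A ball of radius $r$ has area at most $\pi r^2$, so $P$ has area at most $\frac\pi2(1-D)^2$. For $D\ge0.46$ this is less than $0.46$. In either case, some cap has area at most $0.23$. If that cap has $\rho>0.27$, the other has $\rho$ and area less than $0.23$.
\end{proof}

\section{The Belt}\label{sec:belt}

We now adjust $Q$ until its total turn is at most the curvature of two of its vertices. The difficulty is that one vertex of $Q$ may have far more curvature than all the others.

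\subsection{Notation}
\begin{itemize}
\item $K$ is the small cap of Lemma~\ref{small}, called the \emph{lower} cap. The other is the \emph{upper} cap.
\item $q$ is a vertex of largest curvature on $Q$.
\item $x\in[0,1]$ is arc length on $Q$ from $q$, with the upper cap on the left.
\item $s=\tan43^\circ>0.932$.
\item Vertices are labelled \emph{upper} or \emph{lower}. A curve that follows a polygon is understood to leave its upper vertices just to the left, and its lower vertices just to the right.
\item $a$ is $2\pi$ minus the total curvature of the lower vertices.
\end{itemize}

Label the interior vertices by their caps, and label $q$ upper. At a vertex $v$ of $Q$, the boundary of $K$ turns toward $K$ by an angle $b_v\in[0,\o(v)]$. A curve that follows $Q$ turns toward $K$ by $b_v$ if $v$ is upper, and by $b_v-\o(v)$ if $v$ is lower. Since $\o(v)\le\o(q)$, we can label the vertices of $Q$ in order so that every partial sum of these turns lies in $[0,\o(q)]$. By Gauss--Bonnet, the full sum is $a$.

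\subsection{Bumps}

To \emph{capture} a lower vertex is to relabel it upper, which increases $a$ by its curvature. We will first capture the lower vertices on $Q$, and then interior vertices of $K$. Let $S$ be the set of interior vertices captured so far. In the second phase, $a$ is the total turn of $\partial K$ plus the curvature of $S$.

Call an interval $[x,x']\subset[0,1]$ \emph{dead} if its ends have the same cut point and every leg with foot in $(x,x')$ belongs to a vertex of $S$.

\begin{lm}[Bump]\label{bump}
Suppose no lower vertex remains on $Q$, and $a\le\e$. Then there are a lower vertex $v$ and a continuous piecewise linear function $g_v:[0,1]\to[0,\rho]$ such that:
\begin{itemize}
\item $g_v$ has slopes $0,\pm s$, vanishes near $0$ and $1$, and is constant on dead intervals;
\item $g_v=f$ at the foot of the leg of $v$; and
\item outside the interiors of dead intervals, $g_v(x)<f(x)$ whenever $g_v(x)>0$ and the cut point of $x$ is not $v$.
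\end{itemize}
\end{lm}

\begin{proof}
The ends of a dead interval lie on one circle inscribed in $\Pi$. If $\partial\Pi$ turns by $\Delta$ between them, the interval has length at most $2\rho\tan(\Delta/2)$. Over the maximal dead intervals, these turns sum to at most $a$. Collapse each dead interval to a point. This gives a coordinate $\xi\in[0,\lambda]$, with $\lambda=1-O(\e)$, in which $f$ is still continuous.

The feet of the lower vertices divide $[0,\lambda]$ into \emph{stretches}. The partner of a generic surviving point also survives, since pairs do not interlace. It lies in a different stretch, since otherwise the two would bound a dead interval. As a point advances through a stretch, its partner retreats, and the turn $\Delta$ from the point to its partner does not increase. By Lemma~\ref{opencap}, $f$ is concave on each stretch.

\emph{Claim: some lower vertex has depth less than $s\min(\xi,\lambda-\xi)$, where $\xi$ is its foot.}

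Suppose not. Let $[\xi_1,\lambda-\xi_2]$ be a stretch containing $\lambda/2$, and let $\mu$ be its length. The partners of its points lie outside it, so $\mu\le\lambda/2$. By symmetry assume $\nu=\xi_1-\xi_2\ge0$. Since $\xi_1\le\lambda/2$, we have $\nu\le\mu$.

By concavity, $f$ lies above the polygonal graph through $(0,0)$, $(\xi_1,s\xi_1)$, $(\lambda-\xi_2,s\xi_2)$ and $(\lambda,0)$. Let $m(r)$ be the length of the set $\{f>sr\}$. Counting each point of the middle stretch together with its partner in the last two cases below, we obtain
\[
m(r)\ge
\begin{cases}
\lambda-2r, & 0<r<\lambda/2-\mu,\\
2\mu, & \lambda/2-\mu<r<\xi_2,\\
2\mu(\xi_1-r)/\nu, & \xi_2<r<\xi_1.
\end{cases}
\]
The three integrals are $\lambda^2/4-\mu^2$, $\mu^2-\mu\nu$ and $\mu\nu$. So $K$ has area at least $s\lambda^2/4>0.233-O(\e)$. This contradicts Lemma~\ref{small} and proves the claim.

Among the vertices in the claim, let $v$ have least depth, and let $\xi_v$ be its foot. Put $b(\xi)=\delta(v)-s|\xi-\xi_v|$. Then $b(\xi)<s\min(\xi,\lambda-\xi)$ everywhere. By the choice of $v$, we have $b<f$ at every end of a stretch other than $\xi_v$. By concavity, $b<f$ everywhere except at $\xi_v$. Take $g_v=\max(b,0)$, as a function of $x$.
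\end{proof}

\subsection{The Two Seeds}

Capture the lower vertices on $Q$ in any order, and then the vertices supplied by Lemma~\ref{bump}, one at a time. Stop just before a capture would make $a>\o(q)$, and let $w$ be the vertex that was next. Thus
\[
0\le a\le\o(q)<a+\o(w).
\]

Let $g$ be the maximum of the functions $g_v$ constructed, including $g_w$ if $w$ is interior. If there are none, put $g=0$. The \emph{belt} $C$ consists of the points at depth $g(x)$ over those $x$ with $g(x)\le f(x)$. Let $T$ be the region between $Q$ and $C$.

Each component of $\{g_v>f\}$ is a component of a sublevel set of $f$, on which $g_v$ is constant. Such intervals are nested or disjoint, and the two ends of each have the same cut point. Hence $C$ is a closed polygon. It meets the cut points only at the ends of these intervals and at vertices of $S\cup\{w\}$ or of $Q$, and it is simple.

The belt passes through $q$ and $w$. The region $T$ contains the legs of $S$, and no lower interior vertex other than $w$. Every perpendicular meets $T$ in an initial segment, and possibly in its far endpoint.

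\begin{prop}[Belt]\label{belt}
The vertices $q,w$ can be named $v^-,v^+$, in some order, so that if $v^-$ is labelled lower and $v^+$ upper, the lower vertices have total curvature $2\pi-\alpha$ with
\[
0\le\alpha\le\min\{\o(v^-),\o(v^+)\}.
\]
For any labelling of these two \emph{seeds}, one turn of $C$ or of $Q$ develops so that the perpendiculars are vertical up to $O(\e)$, and the point with foot $x$ and depth $y$ lands within $O(\e)$ of $(x,-y)$. In particular, all edges are within $43^\circ+O(\e)$ of horizontal.
\end{prop}

\begin{proof}
If $a\le\o(w)$, take $v^-=w$ and $v^+=q$, so that $\alpha=a$. Otherwise take $v^-=q$ and $v^+=w$. Then $\alpha=a+\o(w)-\o(q)$, and $0<\alpha\le\o(w)<\o(q)$.

Insert kites in $K$ at its upper interior vertices only. In the resulting cap, the region over each dead interval is flat. Develop its boundary with the turns prescribed by the labels. The initial partial sums of the turns were $O(\e)$. All relabellings and kites together change them by $O(\e)$, and the kites add length $O(\e)$. So this is a slack development, with all directions within $O(\e)$, and it carries the development of $C$. For $Q$, omit the kites.
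\end{proof}

\section{The Triple Spiral}

\subsection{Notation}
\begin{itemize}
\item \emph{Time} $t\in\mathbb R$ parametrizes a curve winding along $C$ or $Q$, with foot $t\bmod1$.
\item Three \emph{lanes}, I, II and III, spiral upward along $C$. At each point their order, from below, is
\[
\cdots<\mathrm{III}(t)<\mathrm{I}(t)<\mathrm{II}(t)<\mathrm{III}(t+1)<\cdots.
\]
\item Lane I meets $v^-$ at time $t^-$, and lane III meets $v^+$ at time $t^+$. The order of the lanes determines on which side the other strands pass a seed. All other vertices are passed according to their labels.
\item If $\alpha>0$, we choose $\alpha(t^+-t^-)=70^\circ+O(\e)$. If $\alpha=0$, we choose $t^+-t^-$ so large that $(t^+-t^-)\,\o(v^\pm)\ge100$.
\item From time $t_1=\lceil t^+\rceil+1$ on, lanes I and II follow $Q$ instead of $C$.
\end{itemize}

Apply Lemma~\ref{halves} to the upper cap. Let its stems have feet at times $p<p'<p+1$, with $t_1+10\le p<t_1+11$. Name them so that the half over $[p',p+1]$ has angle at most $180^\circ$.

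Apply the lemma also to the lower cap, with kites inserted at $S$, and at $w$ if it is interior. Let its stems have feet at times $r-1<r'<r$, with $t^--11<r\le t^--10$. Name them so that the half over $[r-1,r']$ has the shorter boundary arc. Of the lower legs, stems and halves we use only the parts below $C$. (If the deepest point is the tip of a bump, one stem may reduce to a point.)

\subsection{The Path}

\begin{enumerate}
\item Start at $v^-$ and run forward in lane I until time $p'$. During $[t_1,t_1+1]$, make detours down the legs of $S$. During $[p,p']$, make detours up the legs of the upper cap.
\item Cross the upper cap along its stems, from $p'$ to $p$.
\item Run backward in lane II from $p$ to $r-1$. During $[p'-1,p]$, make detours up the legs of the upper cap. During $[r-1,r']$, make detours down the legs of the lower cap.
\item Cross the lower cap along its stems, from $r-1$ to $r'$.
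\item Run forward in lane III from $r'$ to $v^+$. During $[r',r]$, make detours down the legs of the lower cap.
\end{enumerate}

A vertex of $Q$ other than a seed has a leg of length zero, on the side given by its label: the outermost strand simply passes through it. A vertex where two stems meet needs no detour. Every vertex of $P$ is now visited.

The strand that makes a detour is always the one next to the region entered, so the tight path does not cross itself. To obtain zippers converging to it, place the corners of the strands in their order on short transversals to $C$ and $Q$, taken along a leg or stem where there is one. Then separate the two corners at the base of each detour. If the stems meet at the tip of a bump, move their common corner just beyond the strands there. No short edges are needed.

\subsection{The Three Strips}

Between the lanes lie three thin strips:
\begin{itemize}
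\item $A$, between $\mathrm I(t)$ and $\mathrm{II}(t)$, for $t^-\le t\le p$;
\item $B$, between $\mathrm{III}(t)$ and $\mathrm I(t)$, for $r'\le t\le p'$;
\item $A'$, between $\mathrm{II}(t-1)$ and $\mathrm{III}(t)$, for $r\le t\le t^+$.
\end{itemize}
In the limit each strip becomes a curve, its \emph{spine}. Strip $A$ branches from $B$ at $v^-$, and $A'$ branches from $B$ at $v^+$.

Over $[t_1,t_1+1]$, strip $B$ widens to the region $T$, slit along the legs of $S$, while $A$ carries the corresponding hairs. Each of $A$ and $B$ ends in one upper half, attached at the foot of its first stem, and carries the hairs of the other half just before that. In the backward direction, $A'$ and $B$ end in the two lower halves in the same way. From now on, a strip includes all these attachments.

Develop this tree-like set in the plane, and let $V^\pm$ be the images of the seeds. Up to time $t_1$, strips $A$ and $B$ pass every vertex on the same side, and the cut between them starts at $v^-$. So the spine of $A$ is that of $B$, rotated counterclockwise by $\o(v^-)$ about $V^-$. After time $t_1$ this remains true up to $O(\e)$, by Proposition~\ref{belt}. Likewise the spine of $A'$ is that of $B$, rotated counterclockwise by $\o(v^+)$ about $V^+$. The layout resembles a long, flat letter Z.

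\section{Proof: the Triple Spiral Gives a Net}

We first fix coordinates. Between times $t^-$ and $t^+$, each turn of the spine of $B$ is the previous one rotated clockwise by $\alpha$. If $\alpha>0$, the images of $q$ lie on a circle of radius $R=(1+O(\e))/\alpha$, whose center is on the lower side. The \emph{height} of a point is its distance from the center, minus $R$. Its \emph{position} is $R$ times its clockwise polar angle. If $\alpha=0$, the circle is a line, and we use Cartesian coordinates.

Over a bounded number of turns, these coordinates agree with those of Proposition~\ref{belt}, up to a shift and an error $O(\e)$. This includes the turns before $t^-$ and after $t^+$. Hence the spine of $B$ is a graph over position, with slope angles at most $43^\circ+O(\e)$ and heights between $-0.27-O(\e)$ and $O(\e)$. The other two spines are also graphs, since the rotations change directions and polar angles by $O(\e)$.

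\begin{lm}[One Strip]\label{one}
Each strip develops injectively.
\end{lm}

\begin{proof}
Consider the last eight turns before a half. There the spine and the hairs lie on the perpendiculars of a slack development of the relevant cap. By Lemma~\ref{comb}(a), they meet only where they are attached.

By Lemma~\ref{comb}(b), they lie in the open $120^\circ$ sector behind the stem, apart possibly from its apex. No hair reaches the apex, since the deepest point has no detour, and the spine meets the line of the stem only where it ends. The half is embedded in the complementary sector, by Lemma~\ref{halves}. It has diameter less than $3$, so it cannot reach earlier turns.

Over $[t_1,t_1+1]$, Lemma~\ref{comb}(a) applies to the hairs on $A$ and to the slit region $T$ on $B$. Seen from the image of $q$ at either end of this turn, they lie within $43^\circ+O(\e)$ of the horizontal. So vertical lines separate them from the neighboring turns.
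\end{proof}

The next lemma uses radial monotonicity, as in~\cite{O18b}.

\begin{lm}[Spines]\label{spines}
Up to time $t_1$, the spine of $A$ lies strictly above that of $B$, except at $V^-$. The spine of $A'$ lies strictly below that of $B$, except at $V^+$.
\end{lm}

\begin{proof}
We show that the distance from $V^-$ strictly increases along the spine of $B$ after time $t^-$. It suffices that each edge make an acute angle with the chord from $V^-$.

In the first ten turns this angle is at most $86^\circ+O(\e)$. Later, both ends of the chord lie within $0.28$ of the circle, and their projections to it are more than $9$ apart. So the chord is within $4^\circ$ of a chord of the circle that spans at most $70^\circ+O(\e)$. The angle is then at most $43^\circ+35^\circ+4^\circ+O(\e)<90^\circ$. The same bound holds if $\alpha=0$.

A curve that meets each circle about $V^-$ at most once is disjoint from its rotation about $V^-$, except at $V^-$. Since the rotation is counterclockwise, the graph $A$ starts above the graph $B$, and so stays above it. The argument for $A'$ is the same, run backward from $V^+$.
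\end{proof}

\begin{lm}[Ends]\label{ends}
Different strips meet only at $V^-$ and $V^+$.
\end{lm}

\begin{proof}
By Lemma~\ref{spines}, it remains to treat the \emph{upper ends}, meaning everything on $A$ and $B$ from time $t_1$ on, and the \emph{lower ends}, meaning the lower hairs and halves. Suppose first that $\alpha>0$.

\emph{The upper ends.} Take a point within $O(1)$ of the circle, at polar angle $\psi$ ahead of $V^-$. In the directions of increasing position and height, the vector from $V^-$ to it is $R(\sin\psi,1-\cos\psi)+O(1)$. Put $k=R\,\o(v^-)$. By Proposition~\ref{belt}, $k\ge1-O(\e)$. Rotation about $V^-$ changes the position and height of the point by
\[
-k\,(1-\cos\psi+O(\e))\qquad\text{and}\qquad k\,(\sin\psi+O(\e)).
\]

Consider a point of $A$ that belongs to its upper end or lies ahead of $V^+$. For it, $\psi=70^\circ+O(\e)$, so it has moved back by more than $0.65$ and up by more than $0.93$. Its height now exceeds $0.6$. Apart from its upper half, $B$ has height at most $0.5+O(\e)$, and $A'$ runs below $B$. So the point could only meet the upper half of $B$.

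Let $X$ be the position of the spine of $B$ at time $p'$. The upper half of $B$ has angle at most $180^\circ$, so its positions are at least $X-O(\e)$. By Lemma~\ref{halves}, with $\ell=p'-p$, all positions on $A$ before the rotation were at most $X+0.5+O(\e)$. So our point has position less than $X-0.1$, and misses this half too.

Finally, the upper end of $B$ lies ahead of $V^+$. It therefore misses the rest of $A$, and all of $A'$.

\emph{The lower ends.} By the same computation at $V^+$, every point of $A'$ that belongs to its lower end or lies behind $V^-$ has moved down by more than $0.93$. Its height is less than $-0.9$. The lower half of $B$ has $\ell\le1/2+O(\e)$ and $\rho\le0.27$. By Lemma~\ref{halves}, all of $B$ has height at least $-0.79-O(\e)$, and $A$ runs above the spine of $B$. So such a point meets neither. The lower end of $B$ lies behind $V^-$, and therefore misses the rest of $A'$, and all of $A$.

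If $\alpha=0$, the same points of $A$ and $A'$ move up and down by more than $90$. All attachments have diameter less than $3$, so heights alone separate the strips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{one} and~\ref{ends}, the three strips together develop injectively, onto a simply connected set $N$. Each hair and each branch leaves its spine on the side prescribed by the path. Hence the developed boundaries of the approximating zippers converge to the boundary walk of $N$. Lemma~\ref{thick} gives a zipper net.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

A convex polyhedron without a zipper net must have a vertex of curvature greater than $\e$, and at most one vertex of curvature $\pi$ or more.

\begin{open}
Does every convex polyhedron in this remaining range have a zipper net?
\end{open}

Two things obstruct our method there. Sharp vertices on $Q$ bend the spiral too much for Lemmas~\ref{spines} and~\ref{ends}. And on a long spindle with one sharp tip, every nearly straight belt may be short compared with the hairs.

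Our spiral makes on the order of $1/\alpha$ turns when $\alpha>0$, a number that is not bounded in terms of the number $n$ of vertices.

\begin{open}
In Theorem~\ref{main}, can the number of edges of the zipper be bounded by a function of $n$?
\end{open}

\end{document}
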